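\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Convergence Rate of\\
Prolate Spheroidal Expansions in Sobolev Spaces.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\noindent{\bf Abstract}--- Bonami and Karoui proved that the first $N$ Prolate Spheroidal Wave Functions (PSWFs) of bandwidth $c$ approximate a function of $H^s([-1,1])$ with an error of order $N^{-s}$, plus an exponentially small term, once $N\geq Mc$ for a suitable constant $M$. We give a short proof of this theorem. It consists in applying a high power of the prolate differential operator to $e^{i\xi x}$ and using Parseval's identity. It needs no estimate of the PSWFs, of their Legendre coefficients, or of the eigenvalues of the sinc kernel. Every $M>1$ is allowed, and the constants are independent of $c$ and explicit up to the norm of an extension operator.

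\section{Introduction}

Let $I=[-1,1]$ and $s>0$. We are interested in the error made when the PSWF series of a function $f\in H^s(I)$ is cut after $N$ terms, the bandwidth being allowed to grow with $N$.
\smallskip

For $c>0$, the PSWFs $(\psi_{n,c})_{n\geq0}$ are the normalized bounded eigenfunctions of
\begin{equation*}
\mathcal L_c u=-\big((1-x^2)u'\big)'+c^2x^2u .
\end{equation*}
They are real and smooth on $I$, and form an orthonormal basis of $L^2(I)$, see \cite{SP}. Their eigenvalues are denoted by $\chi_0(c)<\chi_1(c)<\cdots$. For $c=0$ one finds the normalized Legendre polynomials $\overline{P_n}$, with eigenvalues $n(n+1)$. Since $c^2x^2\geq0$, the min-max principle gives
\begin{equation}\label{chi}
\chi_n(c)\geq n(n+1).
\end{equation}
The partial sums are $S_Nf=\sum_{n<N}\langle f,\psi_{n,c}\rangle\psi_{n,c}$.
\smallskip

Chen, Gottlieb and Hesthaven \cite{Chen} bounded the $N$-th coefficient of $f\in H^s(I)$ by a term of order $N^{-2s/3}$ and an exponentially small one; see also \cite{Hogan}. Wang and Zhang \cite{WZ} improved the order when $c/\sqrt{\chi_N(c)}\leq 2^{-1/6}q_*$ with $q_*<1$. Under this condition, a bound for the projection error with main term of order $N^{1/2-s}$ is given in \cite[Section 4]{WZZ}. Wang \cite{Wang} obtained the rate $N^{-s}$ in terms of the norm of $\mathcal L_c^{s/2}f$. Passing to the usual Sobolev norm costs him a factor $(1+c^2)^{s/2}$, which cancels the decay when $N$ is comparable to $c$.

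The main theorem of Bonami and Karoui \cite[Theorem 2 and Corollary 2]{BK} has none of these losses. It asserts the existence of constants $M\geq\sqrt2$ and $M'_s,M',a>0$ such that, for $c\geq1$ and $N\geq\max(Mc,3)$,
\begin{equation}\label{goal}
\|f-S_Nf\|_{L^2(I)}\leq M'_s(1+N^2)^{-s/2}\|f\|_{H^s(I)}+M'e^{-aN}\|f\|_{L^2(I)},
\end{equation}
with a similar inequality in the periodic Sobolev space. The difficulty is to show that $\langle e^{ik\pi x},\psi_{n,c}\rangle$ is exponentially small for $|k|\leq n/M$. In \cite{BK}, this is reached by estimating in turn the derivatives of $\psi_{n,c}$ at $0$, its moments, the signs and sizes of its Legendre coefficients, and a series of Bessel functions. The argument also calls on refined bounds for $\chi_n(c)$, and on the decay of the eigenvalues of the sinc kernel, which is derived in \cite{BK2} from a WKB approximation.
\medskip

We replace all these steps by one inequality for polynomials. More precisely, we fix any $M>1$ and put
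\begin{equation}\label{a}
a=\frac18\Big(1-\frac1M\Big)^2 .
\end{equation}
Our only assumption on $c>0$ and on the integer $N\geq1$ is
\begin{equation}\label{H}
\sqrt{\chi_N(c)}\geq Mc .
\end{equation}
By \eqref{chi}, it holds whenever $N\geq Mc$. Writing $e_\xi(x)=e^{i\xi x}$ for real $\xi$, we show that
\begin{equation*}
\|e_\xi-S_Ne_\xi\|_{L^2(I)}\leq4e^{-2aN},\qquad|\xi|\leq N/M,
\end{equation*}
and \eqref{goal} follows by integration in $\xi$.

Several ingredients are borrowed. The use of high powers of a differential operator to get exponential decay of eigenfunction coefficients is classical for analytic functions, see Seeley \cite{Seeley}. Inequality \eqref{parseval} below is the one used by Wang \cite{Wang}, and the final separation of low and high frequencies is that of \cite{BK}. What is new, to our knowledge, is Lemma \ref{step} and its use to take a power proportional to $N$ in Wang's inequality, uniformly in $c$.
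\smallskip

Section 2 contains the estimate for exponentials. In Section 3 we pass to band-limited functions and then to Sobolev spaces. The proof is complete with Theorem \ref{main}, and the remarks after it make the comparison with the other statements of \cite{BK}.

From now on we write $\psi_n$ and $\chi_n$ without the parameter $c$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(I)$, and $a$ is given by \eqref{a}.

\section{Decay estimates for the expansion of an exponential}

The operator $\mathcal L_c$ preserves the products of $e_\xi$ by polynomials. The following inequality of Bernstein type measures its size on these functions.

\begin{lemma}\label{step}
Let $b\geq\max(c,|\xi|)$ and let $p$ be a complex polynomial of degree at most $d$. Then $\mathcal L_c(pe_\xi)=\widetilde p\,e_\xi$, where $\widetilde p$ is a polynomial of degree at most $d+2$ and
$$\|\widetilde p\|\leq(b+d+2)^2\|p\|.$$
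\end{lemma}

\begin{proof}
Differentiation gives
$$\widetilde p=\mathcal L_0p+2i\xi\big(xp-(1-x^2)p'\big)+\big(\xi^2(1-x^2)+c^2x^2\big)p,$$
which has degree at most $d+2$. Since $p$ is a combination of $\overline{P_0},\dots,\overline{P_d}$, we have $\|\mathcal L_0p\|\leq(d+1)^2\|p\|$. An integration by parts then yields
$$\|(1-x^2)p'\|^2\leq\int_{-1}^1(1-x^2)|p'|^2\,dx=\langle\mathcal L_0p,p\rangle\leq(d+1)^2\|p\|^2 .$$
Finally, $0\leq\xi^2(1-x^2)+c^2x^2\leq b^2$ on $I$. Adding the three contributions, we find
$$\|\widetilde p\|\leq\big((d+1)^2+2b(d+2)+b^2\big)\|p\|\leq(b+d+2)^2\|p\|,$$
as claimed.
\end{proof}

Iterating the lemma gives the exponential decay.

\begin{proposition}\label{wave}
Assume \eqref{H}. Then
\begin{equation}\label{decay}
\|e_\xi-S_Ne_\xi\|\leq4e^{-2aN}\qquad\mbox{for }|\xi|\leq N/M .
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be smooth on $I$. As $1-x^2$ vanishes at $\pm1$, two integrations by parts give $\langle\mathcal L_cu,\psi_n\rangle=\chi_n\langle u,\psi_n\rangle$. By Parseval's identity, for every integer $j\geq0$,
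\begin{equation}\label{parseval}
\|u-S_Nu\|^2=\sum_{n\geq N}\chi_n^{-2j}|\langle\mathcal L_c^ju,\psi_n\rangle|^2\leq\chi_N^{-2j}\|\mathcal L_c^ju\|^2 .
\end{equation}
Put $R=\sqrt{\chi_N}\geq N$ and $b=R/M$, so that $b\geq\max(c,|\xi|)$. Starting from $p=1$ and applying Lemma \ref{step} with $d=0,2,\dots,2j-2$, we get $\|\mathcal L_c^je_\xi\|\leq\sqrt2\,(b+2j)^{2j}$. From \eqref{parseval} and the inequality $t\leq e^{t-1}$, it follows that
$$\|e_\xi-S_Ne_\xi\|\leq\sqrt2\,\Big(\frac{b+2j}{R}\Big)^{2j}\leq\sqrt2\,\exp\Big(-\frac{2j(R-b-2j)}{R}\Big).$$
Take for $j$ an integer nearest to $(R-b)/4$. Then
$$2j(R-b-2j)=\frac{(R-b)^2}{4}-\Big(2j-\frac{R-b}{2}\Big)^2\geq2aR^2-1,$$
so the error is at most $\sqrt2\,e^{1/R}e^{-2aR}\leq4e^{-2aN}$.
\end{proof}

\section{Rate of the spectral approximation by the PSWFs}

We use the conventions
$$\widehat F(\xi)=\int_\R F(x)e^{-i\xi x}\,dx,\qquad\|F\|_{H^s(\R)}^2=\frac1{2\pi}\int_\R(1+\xi^2)^s|\widehat F(\xi)|^2\,d\xi .$$

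\subsection{Approximation of band-limited functions}

In the next lemma, the band of the function is proportional to $N$ and may be much larger than $c$.

\begin{lemma}\label{band}
Assume \eqref{H}. If $G\in L^2(\R)$ and $\widehat G$ vanishes outside $[-N/M,N/M]$, then
$$\|G-S_NG\|\leq a^{-1/2}e^{-aN}\|G\|_{L^2(\R)} .$$
\end{lemma}

\begin{proof}
We write $G=\frac1{2\pi}\int\widehat G(\xi)e_\xi\,d\xi$. By \eqref{decay}, the Cauchy--Schwarz inequality and Plancherel's identity,
$$\|G-S_NG\|\leq\frac{4e^{-2aN}}{2\pi}\int_{-N}^{N}|\widehat G(\xi)|\,d\xi\leq4\sqrt{N/\pi}\;e^{-2aN}\|G\|_{L^2(\R)} .$$
It remains to note that $\sqrt N\,e^{-aN}\leq(2ea)^{-1/2}$ and $2\pi e>16$.
\end{proof}

\subsection{Approximation in Sobolev spaces}

As in \cite{BK}, we use a standard extension operator. There is a linear map $E$, independent of $s$, such that $Ef=f$ on $I$ and
\begin{equation}\label{ext}
\|Ef\|_{H^s(\R)}\leq K_s\|f\|_{H^s(I)},\qquad s\geq0 .
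\end{equation}
See \cite[Chapter VI, Theorem 5]{Stein} for integer $s$; the other values follow by interpolation. The periodic space $H^s_{per}$ consists of the functions $f=2^{-1/2}\sum_{k\in\mathbb Z}f_ke_{k\pi}$ for which
$$\|f\|^2_{H^s_{per}}=\sum_{k\in\mathbb Z}(1+(k\pi)^2)^s|f_k|^2<\infty .$$
We can now prove both forms of the theorem of Bonami and Karoui.

\begin{theorem}\label{main}
Let $s>0$, $c>0$, $M>1$ and $a=\frac18(1-\frac1M)^2$. Let $N\geq1$ be an integer such that $N\geq Mc$ or, more generally, $\sqrt{\chi_N}\geq Mc$. Then, for $f\in H^s(I)$,
\begin{equation}\label{sob}
\|f-S_Nf\|\leq K_sM^s(1+N^2)^{-s/2}\|f\|_{H^s(I)}+K_0\,a^{-1/2}e^{-aN}\|f\|,
\end{equation}
and, for $f\in H^s_{per}$,
\begin{equation}\label{per}
\|f-S_Nf\|\leq(\pi M)^s(1+(\pi N)^2)^{-s/2}\|f\|_{H^s_{per}}+2a^{-1/2}e^{-aN}\|f\| .
\end{equation}
\end{theorem}

\begin{proof}
Let $F=Ef$ and, for $b>0$, define $G$ by $\widehat G=\widehat F\,1_{[-b,b]}$. Since $\mathrm{Id}-S_N$ is an orthogonal projection of $L^2(I)$,
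\begin{equation}\label{split}
\|f-S_Nf\|\leq\|F-G\|+\|G-S_NG\|\leq(1+b^2)^{-s/2}\|F\|_{H^s(\R)}+\|G-S_NG\| .
\end{equation}
Take $b=N/M$. Then $1+b^2\geq(1+N^2)/M^2$ and $\|G\|_{L^2(\R)}\leq K_0\|f\|$, so \eqref{sob} follows from \eqref{ext} and Lemma \ref{band}.

For $f\in H^s_{per}$, let $g$ be the part of its Fourier series with $|k\pi|\leq N/M$. Then $\|f-g\|$ is bounded by the first term of \eqref{per}. As $g$ has at most $2N$ terms, \eqref{decay} and the Cauchy--Schwarz inequality give
$$\|g-S_Ng\|\leq4\sqrt N\,e^{-2aN}\|f\|\leq2a^{-1/2}e^{-aN}\|f\| .$$
This proves \eqref{per}.
\end{proof}

\begin{remark}
The first constant in \eqref{per} has to depend on $s$, although the notation of \cite[Theorem 2]{BK} does not show it. Indeed, for $N\geq2$ the $2N-1$ functions $e_{k\pi}$, $|k|<N$, have a combination $f\neq0$ with $S_Nf=0$. For this $f$, the quantity $(1+(\pi N)^2)^{-s/2}\|f\|_{H^s_{per}}$ tends to $0$ as $s\to\infty$, while the second term of \eqref{per} is less than $\|f\|$ if $N$ is large.
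\end{remark}

\begin{remark}
Since $|\langle u,\psi_n\rangle|\leq\|u-S_nu\|$, Proposition \ref{wave} gives
$$|\langle e^{ik\pi x},\psi_n\rangle|\leq4e^{-2an},\qquad n\geq Mc,\quad|k|\leq\frac n{\pi M}.$$
Thus \cite[Lemma 4]{BK} holds, and the constant called $M$ there may be any number larger than $\pi$.

No other value is possible. To see this, fix $c$ and let $n$ be large. The min-max bounds $m(m+1)\leq\chi_m\leq m(m+1)+c^2$ give $|\chi_m-n(n+1)|\geq2n-c^2$ for $m\neq n$. As $\|(\mathcal L_c-n(n+1))\overline{P_n}\|\leq c^2$, we get $\|\overline{P_n}-\langle\overline{P_n},\psi_n\rangle\psi_n\|=O(1/n)$. Hence, for $\xi>0$,
$$|\langle e_\xi,\psi_n\rangle|\geq|\langle e_\xi,\overline{P_n}\rangle|-O(1/n)=\sqrt{\pi(2n+1)/\xi}\;|J_{n+1/2}(\xi)|-O(1/n).$$
When $\xi-\nu$ stays bounded and $\nu\to\infty$, the quantity $\nu^{1/3}J_\nu(\xi)$ has a positive limit \cite[\S8.42]{Watson}. So the coefficient with $k=\lfloor n/\pi\rfloor$ is at least of order $n^{-1/3}$.
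\end{remark}

\begin{remark}
Theorem \ref{main} also covers the range $N\geq\max(M_0c,2)$ for every $M_0>2/\pi$. Let $\mathbf E$ be the complete elliptic integral of the second kind, and $\Phi$ the inverse of the increasing bijection $t\mapsto t/\mathbf E(t)$ of $[0,1]$. An inequality of Osipov \cite{Osipov}, in the form given in \cite[Lemma 1]{BK2}, states that $c/\sqrt{\chi_N}<\Phi(2c/(\pi N))$ for $N\geq2$ and $c<\pi N/2$. Therefore \eqref{H} holds with $M=1/\Phi(2/(\pi M_0))>1$. This inequality is used nowhere else in the paper.
\end{remark}

\begin{remark}
Let $\lambda_0(c)>\lambda_1(c)>\cdots$ be the eigenvalues of the kernel $\frac{\sin c(x-y)}{\pi(x-y)}$ on $I$. By \cite{SP},
\begin{equation}\label{mu}
\langle e_{ct},\psi_n\rangle=\mu_n\psi_n(t)\quad(t\in I),\qquad|\mu_n|^2=\frac{2\pi}{c}\lambda_n(c).
\end{equation}
The exponential decay of these eigenvalues, which is an input in \cite{BK}, now becomes a consequence of Proposition \ref{wave}. Under \eqref{H},
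$$\sum_{n\geq N}\lambda_n(c)=\frac1{2\pi}\int_{-c}^c\|e_\xi-S_Ne_\xi\|^2\,d\xi\leq\frac{16c}{\pi}\,e^{-4aN}.$$
\end{remark}

\begin{remark}
The first error bound of Bonami and Karoui \cite[Theorem 1]{BK} already has a short proof, which we recall for completeness. It is the case $b=c$ of \eqref{split}. Indeed, \eqref{mu} then gives $\langle G,\psi_n\rangle=\frac{c\mu_n}{2\pi}\int_{-1}^1\widehat G(ct)\psi_n(t)\,dt$, so that $\|G-S_NG\|^2\leq\lambda_N(c)\|G\|^2_{L^2(\R)}$ by Bessel's inequality. Hence, for all $c>0$ and $N\geq1$,
$$\|f-S_Nf\|\leq K_s(1+c^2)^{-s/2}\|f\|_{H^s(I)}+K_0\sqrt{\lambda_N(c)}\,\|f\| .$$
If the extension of $f$ by zero lies in $H^s(\R)$ and is used to define the norm of $f$, we may take it for $F$, and both constants become $1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} A. Bonami and A. Karoui, Approximations in Sobolev spaces by prolate spheroidal wave functions, arXiv:1509.02651.

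\bibitem{BK2} A. Bonami and A. Karoui, Spectral decay of time and frequency limiting operator, arXiv:1509.02646.

\bibitem{Chen} Q.-Y. Chen, D. Gottlieb and J. S. Hesthaven, Spectral methods based on prolate spheroidal wave functions for hyperbolic PDEs, {\it SIAM J. Numer. Anal.} {\bf 43} (2005), 1912--1933.

\bibitem{Hogan} J. A. Hogan and J. D. Lakey, {\it Duration and Bandwidth Limiting: Prolate Functions, Sampling, and Applications}, Birkh\"auser, 2012.

\bibitem{Osipov} A. Osipov, Certain inequalities involving prolate spheroidal wave functions and associated quantities, arXiv:1206.4056.

\bibitem{Seeley} R. T. Seeley, Eigenfunction expansions of analytic functions, {\it Proc. Amer. Math. Soc.} {\bf 21} (1969), 734--738.

\bibitem{SP} D. Slepian and H. O. Pollak, Prolate spheroidal wave functions, Fourier analysis and uncertainty I, {\it Bell System Tech. J.} {\bf 40} (1961), 43--63.

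\bibitem{Stein} E. M. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Wang} L.-L. Wang, Analysis of spectral approximations using prolate spheroidal wave functions, {\it Math. Comp.} {\bf 79} (2010), 807--827.

\bibitem{WZ} L.-L. Wang and J. Zhang, An improved estimate of PSWF approximation and approximation by Mathieu functions, {\it J. Math. Anal. Appl.} {\bf 379} (2011), 35--47.

\bibitem{WZZ} L.-L. Wang, J. Zhang and Z. Zhang, On $hp$-convergence of PSWFs and a new well-conditioned prolate-collocation scheme, arXiv:1310.3457.

\bibitem{Watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
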